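\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\SL}{{\rm SL}(2,\C)}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Schreier Graphs of Grigorchuk Groups]{Singular Continuous Spectrum for All Anisotropic Schreier Graphs of Grigorchuk Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Jacobi operators with locally constant coefficients over simple Toeplitz subshifts on arbitrary finite alphabets. The weighted Laplacians on the Schreier graphs of the Grigorchuk groups belong to this class. Absence of eigenvalues was known for almost every element of such a subshift, but for all elements only in special cases. We prove it for all elements of all simple Toeplitz subshifts. In particular, the anisotropic Laplacian has purely singular continuous spectrum on every orbital Schreier graph of the first Grigorchuk group. We also show that its spectral measures are log-H\"older continuous, uniformly in the graph and the vertex. The main new tool is a Gordon lemma for repetitions with defects.
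\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The first Grigorchuk group $G$ was the first known group of intermediate growth \cite{G84}. It is generated by four involutions of $\{0,1\}^\N$. The generator $a$ flips the first digit, and
\begin{align*}
b(0\eta) &= 0a(\eta), & c(0\eta) &= 0a(\eta), & d(0\eta) &= 0\eta, \\
b(1\eta) &= 1c(\eta), & c(1\eta) &= 1d(\eta), & d(1\eta) &= 1b(\eta).
\end{align*}
Each orbit $G\xi$ is the vertex set of a Schreier graph. Given real weights $w_a,w_b,w_c,w_d$, the Laplacian on this graph is the operator
$$
[\Delta_\xi \varphi](\eta) = \sum_{s \in \{a,b,c,d\}} w_s \, \varphi(s\eta)
$$
in $\ell^2(G\xi)$. The isotropic case $w_b = w_c = w_d$ goes back to Bartholdi and Grigorchuk \cite{BG00} and leads to periodic operators. Our starting point is the following theorem of Grigorchuk, Lenz, and Nagnibeda \cite{GLN18} on the anisotropic case.

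\begin{theorem}\label{t.gln}
Suppose that $w_a$, $w_b + w_c$, $w_b + w_d$, $w_c + w_d$ are non-zero and that $w_b, w_c, w_d$ are not all equal. Then the spectrum of $\Delta_\xi$ is a Cantor set of zero Lebesgue measure. For almost every $\xi$ with respect to the uniform Bernoulli measure, $\Delta_\xi$ has no eigenvalues.
\end{theorem}

Eigenvalues are also excluded in \cite[Theorem~4.6]{GLN18} for three particular limit graphs. The spectral type on the remaining null set of graphs was left open, and to our knowledge it has stayed open since. We show that there are no exceptional graphs.

\begin{theorem}\label{t.grigorchuk}
Under the assumptions of Theorem~\ref{t.gln}, $\Delta_\xi$ has purely singular continuous spectrum for every $\xi \in \{0,1\}^\N$. Moreover, there are $C,\gamma > 0$, depending only on the weights, such that the spectral measure $\mu$ of any vertex of any of these graphs obeys
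\begin{equation}\label{e.logholder}
\mu(J) \le C \left( \log \frac{1}{|J|} \right)^{-\gamma} \quad \text{for all intervals $J$ with } 0 < |J| \le \tfrac12 .
\end{equation}
\end{theorem}

As in \cite{GLN18, GLNS22}, the natural setting for this problem is that of Jacobi operators over subshifts. Let $\A$ be a finite alphabet. A \emph{coding} is a sequence $(\alpha_k,n_k)_{k \ge 1}$ with $\alpha_k \in \A$ and integers $n_k \ge 2$. Starting with the empty word $p_0$, put
\begin{equation}\label{e.pk}
p_{k+1} = (p_k \alpha_{k+1})^{n_{k+1}-1} p_k, \qquad \ell_k = |p_k| + 1 = n_1 \cdots n_k .
\end{equation}
The associated \emph{simple Toeplitz subshift} $\Omega$ consists of all $\omega \in \A^\Z$ each of whose finite subwords occurs in some $p_k$. We write $T$ for the left shift and $\tilde\A$ for the set of letters that occur infinitely often in $(\alpha_k)$. Given locally constant functions $f : \Omega \to \R \setminus \{0\}$ and $g : \Omega \to \R$, we consider in $\ell^2(\Z)$ the operators
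\begin{equation}\label{e.oper}
[H_\omega u](n) = f(T^{n+1}\omega) u(n+1) + f(T^n \omega) u(n-1) + g(T^n \omega) u(n).
\end{equation}
The pair $(f,g)$ is called periodic if $(f,g) \circ T^j = (f,g)$ for some $j \ge 1$.

\begin{exam}\label{example}
Sell \cite[Section~4.4]{S20} showed, for every simple Toeplitz subshift, that $H_\omega$ has no eigenvalues for almost every $\omega$. For statements about \emph{every} $\omega$, three classes should be distinguished.
\begin{enumerate}
\item \textit{Long repetitions}: If $n_k \ge 4$ for all $k$, eigenvalues are absent for every $\omega$; see Liu and Qu \cite[Theorem~1.3]{LQ11} and \cite[Section~5]{GLNS22}.

\item \textit{Two letters}: If $\A \subset \R$ has two elements, $f = 1$, and $g(\omega) = \omega(0)$, eigenvalues are absent for every $\omega$. This is due to Damanik \cite{D01} for the period doubling subshift and to Damanik, Liu, and Qu \cite{DLQ15} for all codings.

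\item \textit{Short repetitions and more letters}: The Grigorchuk groups lead to $n_k = 2$ for all $k$ and, typically, $\# \tilde\A = 3$. Neither of the previous results applies here.
\end{enumerate}
\end{exam}

The following theorem covers all three classes and makes no assumption on the coding.

\begin{theorem}\label{t.jacobi}
Let $\Omega$ be a simple Toeplitz subshift and let $f,g$ be as above. Then $H_\omega$ has no eigenvalues for any $\omega \in \Omega$. If $(f,g)$ is not periodic, every $H_\omega$ has purely singular continuous spectrum, and this spectrum is a Cantor set of zero Lebesgue measure.
\end{theorem}

The assertion about the spectrum as a set is due to Grigorchuk, Lenz, Nagnibeda, and Sell \cite{GLNS22}. What is new is the absence of eigenvalues.

We prove Theorem~\ref{t.jacobi} in Section~\ref{s.toeplitz}. Quantitative estimates for codings of bounded type are obtained in Section~\ref{s.bounded}. In Section~\ref{s.schreier} we determine the spectral type of the Schreier graphs of all spinal groups acting on the binary tree, for all weights, and deduce Theorem~\ref{t.grigorchuk}.

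\section{Simple Toeplitz Subshifts}\label{s.toeplitz}

This section is devoted to Theorem~\ref{t.jacobi}. The special form of the transfer matrices will play no role, so we prove a statement about arbitrary locally constant cocycles.

\begin{theorem}\label{t.cocycle}
Let $\Omega$ be a simple Toeplitz subshift, let $A : \Omega \to \SL$ be locally constant, and let $\omega \in \Omega$. If $v_n \in \C^2$ satisfy $v_{n+1} = A(T^n \omega) v_n$ for all $n \in \Z$ and $v_n \to 0$ as $|n| \to \infty$, then $v_n = 0$ for all $n$.
\end{theorem}

Our strategy comes from \cite{DLQ15}, which builds on \cite{DL99, D01}. One partitions $\omega$ into blocks that agree except for one symbol, shows that the traces of the block matrices are bounded at many levels, and feeds this bound into a Gordon argument. With two letters, a case analysis over a few consecutive levels always produces a usable square or cube at the origin. With three letters and $n_k = 2$, the symbols separating the blocks near the origin may read $\alpha,\beta,\alpha,\beta',\alpha$, and then that level supplies neither.

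We therefore use the trace bound differently. It implies that one of the block matrices of the \emph{next} level is bounded in a norm adapted to the block. The other block matrices differ from this one by factors that are bounded in the Euclidean norm. The two norms may be very far apart, but Lemma~\ref{l.defects} below holds regardless of how they are related.

\subsection{Partitions and Cocycles}\label{ss.partition}

The following description of the elements of $\Omega$ is well known; compare \cite{LQ11, S20}.

\begin{prop}\label{p.partition}
For every $\omega \in \Omega$ there are sets $\Z = D_0 \supset D_1 \supset \cdots$, where $D_k$ is a residue class modulo $\ell_k$, such that
\begin{equation}\label{e.holes}
\omega(x) = \alpha_{k+1} \quad \text{for } x \in D_k \setminus D_{k+1}.
\end{equation}
The set $\bigcap_k D_k$ has at most one point, and $\omega$ takes a value in $\tilde\A$ there.
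\end{prop}

\begin{proof}
Let $p_\infty(1) p_\infty(2) \cdots$ be the limit of the words $p_k$. Then $p_\infty(m) = \alpha_{k+1}$ whenever $m$ is divisible by $\ell_k$ but not by $\ell_{k+1}$. Choose $m_i > i$ with $\omega(x) = p_\infty(x + m_i)$ for $|x| \le i$. Pass to a subsequence along which, for each $k$, the class of $-m_i$ modulo $\ell_k$ is eventually constant, and call this class $D_k$. Then \eqref{e.holes} holds, and on $D_k$ the sequence $\omega$ takes values in $\{ \alpha_j : j > k \}$. This also gives the last assertion.
\end{proof}

By \eqref{e.holes}, $\omega$ reads $p_k$ strictly between consecutive points of $D_k$. We call the intervals $\{x+1, \ldots, x + \ell_k\}$ with $x \in D_k$ the \emph{$k$-blocks}.

Next we reduce to cocycles that depend on a single letter. Suppose $A(\omega)$ depends only on $\omega(-R), \ldots, \omega(R)$. Fix $k_0$ such that $\ell := \ell_{k_0} > 2R$ and $\alpha_k \in \tilde\A$ for all $k > k_0$. For $x \in D_{k_0}$, the product
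$$
A(T^{x-R+\ell-1}\omega) \cdots A(T^{x-R}\omega)
$$
depends only on $\omega(x-2R), \ldots, \omega(x+\ell-1)$. These symbols lie within the word $p_{k_0} \omega(x) p_{k_0}$, so the product is a matrix $M_{\omega(x)}$ determined by the letter $\omega(x) \in \tilde\A$. Let $r \in D_{k_0}$ with $0 \le r < \ell$, and put
\begin{equation}\label{e.reduction}
\omega'(j) = \omega(r + j\ell), \qquad v'_j = v_{r + j\ell - R}.
\end{equation}
Then $v'_{j+1} = M_{\omega'(j)} v'_j$, and $\omega'$ satisfies the conclusions of Proposition~\ref{p.partition} for the coding $(\alpha_{k+k_0}, n_{k+k_0})_{k \ge 1}$.

Dropping the primes, we may work in the following \emph{reduced setting}:
\begin{itemize}
\item $\omega$ satisfies the conclusions of Proposition~\ref{p.partition}, and $\A = \tilde\A$;
\item we are given matrices $M_\beta \in \SL$, $\beta \in \A$, with $|M_\beta| \le K$;
\item a \emph{solution} is a sequence $v$ in $\C^2$ with $v_{n+1} = M_{\omega(n)} v_n$ for all $n \in \Z$.
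\end{itemize}
Here $|\cdot|$ denotes the Euclidean norm and its operator norm. Note that $K \ge 1$ and $|M_\beta^{-1}| = |M_\beta|$.

For a word $y = \beta_1 \cdots \beta_m$, write $M_y = M_{\beta_m} \cdots M_{\beta_1}$. Define
$$
P_k = M_{p_k}, \qquad W_k = M_{\alpha_{k+1}} P_k, \qquad h_k = \tr W_k .
$$
Then \eqref{e.pk} gives
\begin{equation}\label{e.rec}
M_{\alpha_{k+1}} P_{k+1} = W_k^{\,n_{k+1}} .
\end{equation}
Enumerate the $k$-blocks from left to right as $I_j$, $j \in \Z$. If $I_j = \{x+1, \ldots, x+\ell_k\}$, put $s_j = \omega(x)$ and, given a solution $v$, put $\psi_j = v_{x+1}$. Then
\begin{equation}\label{e.blockeq}
\psi_j = M_{s_j} P_k \psi_{j-1}.
\end{equation}

\subsection{Traces}

The next proposition plays the role of the trace description of the spectrum in \cite{DLQ15}. The escape mechanism in the first step of its proof is the one used for Schr\"odinger matrices in \cite{BBG91, LQ11}. Put
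$$
h_* = 2K^2 + 3.
$$

\begin{prop}\label{p.traces}
Suppose there is a non-zero solution with $|v_n| = O(|n|)$ as $|n| \to \infty$. If every letter occurs among $\alpha_{k+1}, \ldots, \alpha_m$, then $|h_i| \le h_*$ for some $i$ with $k \le i < m$. In particular, $|h_i| \le h_*$ for infinitely many $i$.
\end{prop}

\begin{proof}
Define polynomials by $S_0 = 0$, $S_1 = 1$, and $S_{n+1}(h) = h S_n(h) - S_{n-1}(h)$. By the Cayley--Hamilton theorem, $W_i^n = S_n(h_i) W_i - S_{n-1}(h_i) \mathrm{Id}$. For $|h| \ge 2$, induction gives $|S_{n+1}(h)| \ge (|h|-1) |S_n(h)|$. Hence, whenever $|h_i| > h_*$, we can write \eqref{e.rec} as
\begin{equation}\label{e.affine}
P_{i+1} = \sigma_i \big( P_i - \rho_i M_{\alpha_{i+1}}^{-1} \big), \qquad |\sigma_i| \ge 4, \qquad |\rho_i| \le \frac{1}{|h_i| - 1},
\end{equation}
with $\sigma_i = S_{n_{i+1}}(h_i)$ and $\rho_i = S_{n_{i+1}-1}(h_i)/\sigma_i$. Assume now that $|h_i| > h_*$ for all $k \le i < m$.

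\textit{Step 1: The traces tend to infinity.} Put $t_i(\beta) = \tr (M_\beta P_i)$, so that $h_i = t_i(\alpha_{i+1})$. We have $|\tr (M_\beta M_{\beta'}^{-1})| \le 2K^2$ for all letters $\beta,\beta'$. Thus \eqref{e.affine} shows that if $|h_i| > h_*$ and $|t_i(\beta)| > h_*$, then
$$
|t_{i+1}(\beta)| \ge 4 \big( |t_i(\beta)| - 1 \big) \ge 2 |t_i(\beta)| .
$$
Every letter $\beta$ equals $\alpha_{i+1}$ for some $k \le i < m$, and for this $i$ we have $|t_i(\beta)| = |h_i| > h_*$. Therefore $|t_m(\beta)| > h_*$ for all $\beta$. By induction, $\min_\beta |t_i(\beta)| > 2^{i-m} h_*$ for $i \ge m$. So \eqref{e.affine} holds for all $i \ge m$, and $|h_i| \to \infty$.

\textit{Step 2: The matrices $P_i$ are asymptotically of rank one.} Put $\Pi_i = \sigma_m \cdots \sigma_{i-1}$. By \eqref{e.affine},
$$
\Pi_{i+1}^{-1} P_{i+1} = \Pi_i^{-1} P_i - \Pi_i^{-1} \rho_i M_{\alpha_{i+1}}^{-1}.
$$
Hence $\Pi_i^{-1} P_i$ converges to a matrix $Q$, and
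$$
P_i = \Pi_i Q + R_i, \qquad |R_i| \le 2K \sup_{j \ge i} |\rho_j| \to 0 .
$$
We have $\det Q = \lim \Pi_i^{-2} = 0$. Moreover, $h_i = \Pi_i \tr(M_{\alpha_{i+1}} Q) + o(1)$. Since $|h_i| \to \infty$ and every letter recurs, $\tr (M_\beta Q) \neq 0$ for every $\beta$. Thus $Q\psi = \zeta(\psi) e$ with a vector $e$ and a linear functional $\zeta$ such that
$$
\kappa := \min_\beta |\zeta(M_\beta e)| > 0 .
$$

\textit{Step 3: There is no solution of linear growth.} At level $i$, equation \eqref{e.blockeq} reads
\begin{equation}\label{e.rankone}
\psi_j = \Pi_i \, \zeta(\psi_{j-1}) M_{s_j} e + M_{s_j} R_i \psi_{j-1}.
\end{equation}
The numbers $X = \sup_j 2^{-|j|} |\psi_j|$ and $Z = \sup_j 2^{-|j|} |\zeta(\psi_j)|$ are finite, and $X > 0$. In the rest of this step, constants do not depend on $i$. Applying $\zeta$ to \eqref{e.rankone} gives
$$
\kappa |\Pi_i| Z \le 2Z + C_1 |R_i| X,
$$
so $|\Pi_i| Z \le C_2 |R_i| X$ for large $i$. Taking norms in \eqref{e.rankone} now gives
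$$
X \le C_3 \big( |\Pi_i| Z + |R_i| X \big) \le C_4 |R_i| X .
$$
Since $R_i \to 0$, this is impossible for large $i$.
\end{proof}

\subsection{A Gordon Lemma With Defects}

Let $W \in \SL$, $\psi \in \C^2$, and let $\|\cdot\|$ be any norm on $\C^2$. The identity $W + W^{-1} = (\tr W) \mathrm{Id}$ yields, for either choice of sign,
\begin{align}
\|\psi\| & \le |\tr W| \, \|W^{\pm 1} \psi\| + \|W^{\pm 2} \psi\|, \label{e.twoblock} \\
\|\psi\| & \le 2 \max \big( \|W^{-1} \psi\|, \|W \psi\|, \|W^{\pm 2} \psi\| \big). \label{e.threeblock}
\end{align}
For \eqref{e.threeblock}, use \eqref{e.twoblock} if $|\tr W| \le 1$, and divide the identity by $\tr W$ otherwise. These are the two-block and three-block forms of Gordon's lemma \cite{Go76, S87, DP86}. In the following lemma only every other factor has to repeat.

\begin{lemma}\label{l.defects}
For every $\Lambda \ge 1$ there is $\delta_0 > 0$ with the following property. Let $\|\cdot\|$ be any norm on $\C^2$, and let $Y, U, U_{-2}, \ldots, U_3 \in \SL$ satisfy:
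\begin{itemize}
\item[(i)] $\|Y\| \le \Lambda$ in the operator norm induced by $\|\cdot\|$;
\item[(ii)] $|U_j| \le \Lambda$ for all $j$ in the Euclidean operator norm;
\item[(iii)] of any two consecutive matrices $U_j, U_{j+1}$, at least one equals $U$.
\end{itemize}
If $\psi_j = U_j Y \psi_{j-1}$ for $-2 \le j \le 3$, then
$$
\max_{0 < |j| \le 3} \|\psi_j\| \ge \delta_0 \|\psi_0\| .
$$
\end{lemma}

\begin{proof}
By John's theorem, every norm on $\C^2$ is within a factor $\sqrt 2$ of a Hermitian one. After doubling $\Lambda$, we may therefore assume that $\|\cdot\|$ is Hermitian. Then $\|Y^{-1}\| = \|Y\| \le \Lambda$.

We may also assume $U_1 = U$. Otherwise $U_0 = U$, and we pass to $\tilde\psi_j = Y \psi_{-j}$. These vectors satisfy $\tilde\psi_j = U_{1-j}^{-1} Y^{-1} \tilde\psi_{j-1}$, and $\|\tilde\psi_j\|$ is within a factor $\Lambda$ of $\|\psi_{-j}\|$.

Diagonalize the two Hermitian forms simultaneously and multiply $\|\cdot\|$ by a suitable constant. This gives coordinates $(x,y)$ on $\C^2$ and a number $\lambda \ge 1$ with
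$$
\|(x,y)\|^2 = |x|^2 + |y|^2, \qquad |(x,y)|^2 = \lambda^{-1} |x|^2 + \lambda |y|^2 .
$$
In these coordinates the entries of $Y$ are bounded by $\Lambda$, and by (ii) the entries of $U_j$ obey
\begin{equation}\label{e.entries}
|U_j^{11}|, \, |U_j^{22}| \le \Lambda, \qquad |U_j^{12}| \le \Lambda \lambda, \qquad |U_j^{21}| \le \Lambda \lambda^{-1}.
\end{equation}
Put $\tau = |U^{12}|$ and $\varepsilon = |Y^{21}|$. Write $\psi_j = (x_j,y_j)$ and $Y \psi_{j-1} = (x_j',y_j')$. Since all determinants equal one, we have
\begin{align}
x_j & = U_j^{11} x_j' + U_j^{12} y_j', & x_j' & = U_j^{22} x_j - U_j^{12} y_j, \label{e.x} \\
y_j & = U_j^{21} x_j' + U_j^{22} y_j', & y_j' & = -U_j^{21} x_j + U_j^{11} y_j, \label{e.y} \\
y_{j+1}' & = Y^{21} x_j + Y^{22} y_j, & y_j & = -Y^{21} x_{j+1}' + Y^{11} y_{j+1}' . \label{e.Y}
\end{align}

Suppose that $\|\psi_0\| = 1$ and $\|\psi_j\| \le \delta$ for $0 < |j| \le 3$. We derive a contradiction when $\delta$ is small in terms of $\Lambda$. The constants implicit in $\lesssim$ depend only on $\Lambda$.

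By \eqref{e.entries}--\eqref{e.y},
$$
\Lambda^{-1} \le \|Y \psi_0\| \le |x_1'| + |y_1'| \le 3 \Lambda \delta + \tau |y_1| .
$$
For small $\delta$ it follows that $\tau > 0$ and
\begin{equation}\label{e.lower}
\tau^{-1} \lesssim |y_1| .
\end{equation}
By \eqref{e.entries} we have $\lambda^{-1} \le \Lambda \tau^{-1}$, and hence $|U_j^{21}| \lesssim \tau^{-1}$ for \emph{all} $j$. Therefore \eqref{e.y} and \eqref{e.Y} give
\begin{align}
|y_j| & \lesssim |y_j'| + \tau^{-1} \|\psi_{j-1}\|, & |y_j'| & \lesssim |y_j| + \tau^{-1} \|\psi_j\|, \label{e.passU} \\
|y_{j+1}'| & \lesssim |y_j| + \varepsilon \|\psi_j\|, & |y_j| & \lesssim |y_{j+1}'| + \varepsilon \|\psi_j\|, \label{e.passY}
\end{align}
while \eqref{e.x} gives
\begin{equation}\label{e.pin}
|y_j| + |y_j'| \lesssim \tau^{-1} \big( \|\psi_{j-1}\| + \|\psi_j\| \big) \quad \text{whenever } U_j = U .
\end{equation}

\textit{Step 1: The vectors to the right force $\varepsilon$ to be much larger than $\tau^{-1}$.} We claim that
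$$
|y_2'| \lesssim \delta (\varepsilon + \tau^{-1}).
$$
If $U_2 = U$, this follows from \eqref{e.pin}. If not, then $U_3 = U$, and \eqref{e.pin} gives $|y_3'| \lesssim \delta \tau^{-1}$. Then \eqref{e.passY} gives $|y_2| \lesssim \delta(\varepsilon + \tau^{-1})$, and \eqref{e.passU} proves the claim.

By the claim and \eqref{e.passY}, $|y_1| \lesssim \delta(\varepsilon + \tau^{-1})$. Comparing with \eqref{e.lower}, we find for small $\delta$ that
\begin{equation}\label{e.step1}
\tau^{-1} \lesssim \delta \varepsilon .
\end{equation}
In particular, $\varepsilon > 0$.

\textit{Step 2: The vectors to the left rule this out.} We claim that
$$
|y_0| \lesssim \delta \varepsilon .
$$
If $U_0 = U$, this follows from \eqref{e.pin} and \eqref{e.step1}. If not, then $U_{-1} = U$, and \eqref{e.pin} and \eqref{e.step1} give $|y_{-1}| \lesssim \delta\varepsilon$. Then \eqref{e.passY} gives $|y_0'| \lesssim \delta \varepsilon$, and \eqref{e.passU} and \eqref{e.step1} prove the claim.

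Since $\varepsilon \le \Lambda$ and $\|\psi_0\| = 1$, the claim implies $|x_0| \ge \frac12$ for small $\delta$. Since $U_1 = U$, \eqref{e.pin} and \eqref{e.step1} also give $|y_1'| \lesssim \delta \varepsilon$. By \eqref{e.Y},
$$
\tfrac12 \varepsilon \le |Y^{21} x_0| \le |y_1'| + \Lambda |y_0| \lesssim \delta \varepsilon .
$$
As $\varepsilon > 0$, this is false for small $\delta$.
\end{proof}

\subsection{Absence of Point Spectrum}

We return to the reduced setting. The first of the next two propositions shows that a solution cannot concentrate on a single block. The second deals with solutions that are large near the boundary between two blocks.

\begin{prop}\label{p.block}
There is $\delta > 0$, depending only on $K$, such that the following holds. If $|h_k| \le h_*$, then there is $m \in \{k,k+1\}$ such that for every solution $v$, any seven consecutive $m$-blocks $I_{-3}, \ldots, I_3$, and $q \in \{2,\infty\}$,
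$$
\max_{0 < |j| \le 3} \|v\|_{\ell^q(I_j)} \ge \delta \|v\|_{\ell^q(I_0)} .
$$
\end{prop}

\begin{proof}
For $\psi \in \C^2$, let $\|\psi\|_m$ be the $\ell^q$ norm of the $\ell_m$ numbers $|M_y \psi|$, where $y$ runs through the prefixes of $p_m$, including the empty word and $p_m$ itself. This is a norm on $\C^2$, and at level $m$ we have $\|v\|_{\ell^q(I_j)} = \|\psi_j\|_m$. Write $n = n_{k+1}$.

\textit{Case 1: We have $n \ge 4$.} Take $m = k$. The $(k+1)$-block containing $I_0$ consists of $n$ consecutive $k$-blocks, and at least two of them lie on the same side of $I_0$. By \eqref{e.holes} and \eqref{e.blockeq}, we have $\psi_{\pm 1} = W_k^{\pm 1} \psi_0$ and $\psi_{\pm 2} = W_k^{\pm 2} \psi_0$ for one choice of sign. Now \eqref{e.twoblock} gives the estimate with $\delta = (h_* + 1)^{-1}$.

\textit{Case 2: We have $n \le 3$.} Take $m = k+1$. By \eqref{e.pk}, $\|\psi\|_{k+1}$ is the $\ell^q$ norm of the numbers $\|W_k^i \psi\|_k$, $0 \le i < n$. Since $W_k^n = h_k W_k^{n-1} - W_k^{n-2}$, we get
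$$
\|W_k \psi\|_{k+1} \le \|\psi\|_{k+1} + \|W_k^n \psi\|_k \le (h_* + 2) \|\psi\|_{k+1} .
$$
Thus $Y := W_k^n$ has norm at most $(h_* + 2)^3$ with respect to $\|\cdot\|_{k+1}$. By \eqref{e.rec}, equation \eqref{e.blockeq} at level $k+1$ takes the form
$$
\psi_j = U_j Y \psi_{j-1}, \qquad U_j := M_{s_j} M_{\alpha_{k+1}}^{-1},
$$
and $|U_j| \le K^2$. Two consecutive points of $D_{k+1}$ cannot both lie in $D_{k+2}$. So by \eqref{e.holes}, at least one of $s_j, s_{j+1}$ equals $\alpha_{k+2}$ for every $j$. Lemma~\ref{l.defects} now applies with $U = M_{\alpha_{k+2}} M_{\alpha_{k+1}}^{-1}$ and $\Lambda = (h_* + 2)^3$.
\end{proof}

\begin{prop}\label{p.cube}
Suppose $x \in D_{k+1}$ and $\omega(x) = \alpha_{k+1}$. Then every solution satisfies
$$
|v_n| \le 2 \max_{j = \pm 1, \pm 2} |v_{n + j\ell_k}| \quad \text{whenever } |n - x| < \ell_k .
$$
\end{prop}

\begin{proof}
The points $x \pm \ell_k$ belong to $D_k \setminus D_{k+1}$. Hence $\omega$ reads $(p_k \alpha_{k+1})^3 p_k$ on the open interval $(x - 2\ell_k, x + 2\ell_k)$, and so it has period $\ell_k$ there. This interval contains the integers in $[n - \ell_k, n + 2\ell_k)$ if $n \le x$, and those in $[n - 2\ell_k, n + \ell_k)$ if $n > x$. In either case, \eqref{e.threeblock} applies to $\psi = v_n$ and $W = M_{\omega(n + \ell_k - 1)} \cdots M_{\omega(n)}$.
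\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cocycle}]
By \eqref{e.reduction}, it suffices to treat the reduced setting. Suppose $v$ is a non-zero solution that tends to zero at $\pm \infty$. Since the matrices are invertible, no $v_n$ vanishes.

\textit{Case 1: We have $\bigcap_k D_k = \{x\}$.} There are infinitely many $k$ with $\alpha_{k+1} = \omega(x)$. Applying Proposition~\ref{p.cube} with $n = x$ and letting $k \to \infty$ along these values, we get $v_x = 0$, a contradiction.

\textit{Case 2: We have $\bigcap_k D_k = \emptyset$.} Fix $L$. For all large $m$, the set $D_m$ misses $[-L,L]$, so that $[-L,L] \cap \Z$ lies in a single $m$-block $I_0$. By Proposition~\ref{p.traces}, there are arbitrarily large $k$ with $|h_k| \le h_*$. Proposition~\ref{p.block} with $q = \infty$ therefore yields
$$
\sup_{|n| > L} |v_n| \ge \delta |v_0| .
$$
Since $L$ was arbitrary, this is again a contradiction.
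\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.jacobi}]
If $H_\omega u = Eu$, then the vectors $v_n = (u(n), f(T^n\omega) u(n-1))$ satisfy $v_{n+1} = A^E(T^n \omega) v_n$, where
\begin{equation}\label{e.transfer}
A^E(\omega) = \frac{1}{f(T\omega)} \begin{pmatrix} E - g(\omega) & -1 \\ f(T\omega)^2 & 0 \end{pmatrix}.
\end{equation}
This function is locally constant and has determinant one. If $u \in \ell^2(\Z)$, then $v_n \to 0$ as $|n| \to \infty$, so $u = 0$ by Theorem~\ref{t.cocycle}.

It is shown in \cite[Section~3 and Theorem~5.5]{GLNS22} that for a simple Toeplitz subshift and a non-periodic locally constant pair $(f,g)$ with $f$ nowhere zero, $\sigma(H_\omega)$ is a Cantor set of zero Lebesgue measure. (The convention $\alpha_k \neq \alpha_{k+1}$ is no restriction, since consecutive steps with the same letter can be merged without changing $\Omega$.) In particular, there is no absolutely continuous spectrum.
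\end{proof}

\section{Codings of Bounded Type}\label{s.bounded}

We say that a coding is of \emph{bounded type} if there is $N \ge 2$ such that $n_k \le N$ for all $k$ and, for all large $k$, every letter of $\tilde\A$ occurs among $\alpha_{k+1}, \ldots, \alpha_{k+N}$. For such codings the previous arguments give uniform estimates.

\begin{theorem}\label{t.bounded}
Suppose the coding is of bounded type, and let $H_\omega$ be as in \eqref{e.oper}. There are $c, C, \gamma > 0$ such that the following holds for every $\omega \in \Omega$.

{\rm (a)} If $E \in \sigma(H_\omega)$ and $u : \Z \to \C$ solves $H_\omega u = Eu$, then for all integers $L \ge 1$,
$$
\sum_{|n| \le L} |u(n)|^2 \ge c L^\gamma \big( |u(-1)|^2 + |u(0)|^2 \big).
$$

{\rm (b)} The spectral measure of $H_\omega$ associated with any site obeys \eqref{e.logholder}.
\end{theorem}

The idea of adding up Gordon estimates over many scales to obtain power-law growth is taken from the Sturmian case \cite{DKL00}. The average of the spectral measures over $\omega$ is the density of states, whose log-H\"older continuity is a general phenomenon \cite{CS83}. Part~(b) concerns the individual measures.

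\begin{proof}
(a) Apply the reduction \eqref{e.reduction} to the cocycle \eqref{e.transfer}, with $k_0$ so large that the condition on the letters holds for all $k \ge k_0$. The numbers $k_0$ and $K$ can be chosen uniformly for $\omega \in \Omega$ and $|E| \le \sup_\omega \|H_\omega\|$. The matrices \eqref{e.transfer} and their inverses are uniformly bounded for these energies. It is therefore enough to prove, in the reduced setting, that
$$
F(L) := \sum_{|n| \le L} |v_n|^2 \ge c L^\gamma |v_0|^2
$$
with $c,\gamma > 0$ depending only on $K$ and $N$.

By the Shnol--Berezanskii theorem \cite{B68}, the energies admitting a non-zero solution with $|u(n)| = O(|n|)$ are dense in $\sigma(H_\omega)$. Since each $h_i$ is continuous in $E$, Proposition~\ref{p.traces} gives
\begin{equation}\label{e.window}
\min_{k \le i < k+N} |h_i| \le h_* \quad \text{for all } k \ge 0 \text{ and all } E \in \sigma(H_\omega).
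\end{equation}
Given $L \ge 1$, put $I = [-L,L] \cap \Z$ and let $k$ be minimal with $\ell_k \ge 2L+1$. Then $\ell_k \le 3NL$.

\textit{Case 1: The interval $I$ contains a point $x \in D_{k+N}$.} Choose $k \le i < k+N$ with $\alpha_{i+1} = \omega(x)$. Then $x \in D_{i+1}$, and Proposition~\ref{p.cube} applies at level $i$ to every $n \in I$. The intervals $I + j\ell_i$, $|j| \le 2$, are pairwise disjoint. Squaring and summing over $n \in I$, we obtain
$$
F(3\ell_i) - F(L) \ge \tfrac14 F(L).
$$

\textit{Case 2: The interval $I$ misses $D_{k+N}$.} By \eqref{e.window}, Proposition~\ref{p.block} applies at some level $m$ with $k+N \le m \le k+2N$. At this level $I$ lies in a single block $I_0$. Taking $q = 2$, we obtain
$$
F(4\ell_m) - F(L) \ge \delta^2 F(L).
$$

In both cases $F(12 N^{2N+1} L) \ge (1 + \min(\delta^2,\frac14)) F(L)$. Iterating this inequality from $L = 1$ proves (a).

(b) Since $\Omega$ is shift invariant, it suffices to consider the spectral measure $\mu$ of the site $0$. Let $J$ be an interval of length $\varepsilon$ with $\mu(J) > 0$, and pick $E \in J \cap \sigma(H_\omega)$. Let $\varphi$ be the image of the unit vector at $0$ under the spectral projection of $H_\omega$ onto $J$. Then
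$$
\varphi(0) = \|\varphi\|^2 = \mu(J), \qquad \|(H_\omega - E) \varphi\| \le \varepsilon \|\varphi\| .
$$
Let $u$ solve $H_\omega u = Eu$ with $u(-1) = \varphi(-1)$ and $u(0) = \varphi(0)$. The difference $u - \varphi$ solves an inhomogeneous equation with zero initial data, whose right-hand side is bounded by $\varepsilon \|\varphi\|$. Hence there is $C_0$, depending only on $f$ and $g$, with
$$
\|u - \varphi\|_{\ell^2([-L,L])} \le e^{C_0 L} \varepsilon \|\varphi\| \quad \text{for all } L \ge 1 .
$$
For small $\varepsilon$, take $L = \lfloor C_0^{-1} \log (1/\varepsilon) \rfloor \ge 1$. Then (a) gives
$$
c L^\gamma \mu(J)^2 \le \sum_{|n| \le L} |u(n)|^2 \le 4 \|\varphi\|^2 = 4 \mu(J).
$$
This is \eqref{e.logholder} for small $\varepsilon$. The remaining values of $\varepsilon$ are covered by increasing $C$.
\end{proof}

\section{Schreier Graphs of Spinal Groups}\label{s.schreier}

We now turn to the third class in Example~\ref{example}. Let $B$ be a finite direct sum of copies of $\Z/2\Z$, and let $(\chi_k)_{k \ge 1}$ be a sequence of surjective homomorphisms $B \to \Z/2\Z$. An element $s \in B$ acts on $\{0,1\}^\N$ as follows. It fixes $1^\infty$, and if $\xi$ begins with $1^{k-1}0$, it adds $\chi_k(s)$ to the $(k+1)$-st digit of $\xi$. The group $\Gamma$ generated by $B$ and the flip $a$ of the first digit is a \emph{spinal group}. The case $\# B = 4$ gives the Grigorchuk groups of \cite{G84}.

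Given real weights $w_s$ for $s \in S := \{a\} \cup (B \setminus \{0\})$, define $[\Delta_\xi \varphi](\eta) = \sum_{s \in S} w_s \varphi(s\eta)$ in $\ell^2(\Gamma\xi)$. For a homomorphism $\chi : B \to \Z/2\Z$, put
$$
w(\chi) = \sum_{s \in B, \ \chi(s) = 1} w_s .
$$

\begin{theorem}\label{t.spinal}
For every $\xi \in \{0,1\}^\N$, the spectral type of $\Delta_\xi$ is as follows.

{\rm (a)} If one of the numbers $w_a, w(\chi_1), w(\chi_2), \ldots$ vanishes, the spectrum is pure point.

{\rm (b)} If none of them vanishes and $w(\chi_k)$ is eventually constant, the spectrum is purely absolutely continuous.

{\rm (c)} In all other cases the spectrum is purely singular continuous, and it is a Cantor set of zero Lebesgue measure. If, in addition, each homomorphism that occurs infinitely often in $(\chi_k)$ does so with bounded gaps, then \eqref{e.logholder} holds uniformly for all vertices of all orbits.
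\end{theorem}

Parts (a) and (b) are elementary and are included to complete the picture. The Cantor structure in (c) and the passage to Jacobi operators are due to \cite{GLN18, GLNS22}. We give the details of this passage because we need it for every orbit, including the one-ended one.

\begin{proof}
Join each $\eta \in \{0,1\}^\N$ to $a\eta$ by an edge labeled $*$. For $k \ge 1$, join $1^{k-1}00\eta$ to $1^{k-1}01\eta$ by an edge labeled $\chi_k$. The orbits of $\Gamma$ are the connected components of the resulting graph. Every vertex has degree two, except for $1^\infty$, which has degree one.

Consider the coding $\alpha_1 = *$, $\alpha_{k+1} = \chi_k$, $n_k = 2$, and let $\Omega$ be its subshift. The words $p_k$ are palindromes. We claim that for $k \ge 1$ and every $\eta$, the set $\{0,1\}^k \eta$ is a path from $1^{k-1}0\eta$ to $1^k \eta$ whose labels read $p_k$. This is clear for $k = 1$. The set $\{0,1\}^{k+1}\eta$ consists of the two paths $\{0,1\}^k 0\eta$ and $\{0,1\}^k 1\eta$, joined by the edge labeled $\chi_k$ between $1^{k-1}00\eta$ and $1^{k-1}01\eta$. Its ends are $1^k0\eta$ and $1^{k+1}\eta$, and its labels read $p_k \chi_k p_k = p_{k+1}$. This proves the claim.

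Put $w(*) = w_a$. For $\omega \in \Omega$, exactly one of $\omega(0), \omega(1)$ differs from $*$; call it $\chi(\omega)$. Define $H_\omega$ by \eqref{e.oper} with the locally constant functions
$$
f(\omega) = w(\omega(0)), \qquad g(\omega) = \sum_{s \in B \setminus \{0\}} w_s - w(\chi(\omega)),
$$
where for the moment $f$ is allowed to vanish.

\textit{Case 1: The orbit does not contain $1^\infty$.} By the claim the orbit is infinite, so it is a two-sided path. Identify it with $\Z$, and let $\omega(n)$ be the label of the edge between $n-1$ and $n$. Each finite piece of the path lies in some set $\{0,1\}^k \eta$, so $\omega \in \Omega$. At an endpoint of an edge labeled $\chi$, the elements $s \in B$ with $\chi(s) = 1$ move across this edge and the others fix the vertex. Hence $\Delta_\xi = H_\omega$.

\textit{Case 2: The orbit contains $1^\infty$.} The orbit is a half-line $\{0,1,2,\ldots\}$ starting at $1^\infty$, and the edge between $n-1$ and $n$ has label $p_\infty(n)$. For $\chi \in \tilde\A$, define $\omega^\chi(0) = \chi$ and $\omega^\chi(\pm n) = p_\infty(n)$ for $n \ge 1$. Since $p_k \chi p_k = p_{k+1}$ for infinitely many $k$, we have $\omega^\chi \in \Omega$. The operator $H_{\omega^\chi}$ commutes with the reflection $n \mapsto -1-n$. If $u$ is invariant under this reflection, then
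$$
[H_{\omega^\chi} u](0) = w_a u(1) + \sum_{s \in B \setminus \{0\}} w_s \, u(0),
$$
which is the action of $\Delta_\xi$ at $1^\infty$. Thus $\Delta_\xi$ is unitarily equivalent to the restriction of $H_{\omega^\chi}$ to the reflection invariant functions. Under this equivalence, the spectral measure of the vertex $n$ is bounded by the sum of the spectral measures of $H_{\omega^\chi}$ for the sites $n$ and $-1-n$.

In both cases, $\Delta_\xi$ is the restriction of some $H_\omega$ to a reducing subspace. In the situation of (a), $f(T^n\omega)$ vanishes on an arithmetic progression by \eqref{e.holes}, so $H_\omega$ is a direct sum of finite matrices. In the situation of (b), Proposition~\ref{p.partition} shows that $H_\omega$ is a periodic Jacobi operator with non-zero off-diagonal entries, so its spectrum is purely absolutely continuous.

In the situation of (c), there are $\chi,\chi' \in \tilde\A$ with $w(\chi) \neq w(\chi')$. The sequences $f(T^n \omega^\chi)$ and $f(T^n \omega^{\chi'})$ differ at exactly one site, so $(f,g)$ is not periodic. By Theorem~\ref{t.jacobi}, $\Delta_\xi$ has purely singular continuous spectrum, contained in a set of zero Lebesgue measure. An isolated point of the spectrum would be an eigenvalue, so the spectrum is a Cantor set. Under the additional assumption the coding is of bounded type, and Theorem~\ref{t.bounded} gives \eqref{e.logholder}.
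\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.grigorchuk}]
The first Grigorchuk group is the spinal group with $B \setminus \{0\} = \{b,c,d\}$ for which $(\chi_k)$ has period three and the kernels of $\chi_1,\chi_2,\chi_3$ are generated by $d,c,b$, respectively. Hence $w(\chi_k)$ runs periodically through $w_b + w_c$, $w_b + w_d$, $w_c + w_d$. By assumption these numbers and $w_a$ are non-zero, and the three sums are not all equal. Both assertions of Theorem~\ref{t.spinal}\,(c) therefore apply.
\end{proof}

\end{document}
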